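# Finite-sample confidence intervals for multistage sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals for multistage surveys rest on central limit theorems, and their coverage is not guaranteed for any given population. We construct confidence bounds for a total whose coverage is at least the nominal level for every sample size and every nonnegative variable. An upper bound also requires a known range. The further stages of sampling are arbitrary, and only the estimated totals of the primary sampling units are used. The main result is an inequality for independent variables with unknown and unequal means. A coupling extends it to without-replacement first stages, including simple random, rejective, Sampford and ordered pivotal sampling, with any stratification and any sampling fraction. In large samples, the simplest 95% interval is less than 4% longer than the normality-based interval with the with-replacement variance estimator, and a refinement has the same length to first order. For simple random sampling of primary units, we also give a bound which needs no auxiliary randomization and no tuning.

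## 1. Introduction

Most large household surveys first select Primary Sampling Units (PSUs), and then subsample inside them. Analysts usually treat the PSUs as if they had been drawn with replacement, and compute a normality-based or bootstrap confidence interval. The justification is asymptotic. Krewski and Rao [12] treated with-replacement designs, and Ohlsson [16] gave a martingale central limit theorem. Chauvet [4] used couplings to handle simple random sampling without replacement (SI), and proved that the bootstrap of PSUs is consistent when the sampling fraction vanishes. Chauvet and Vallée [5] extended the normal approximation to large entropy designs. These results need moment conditions and a growing number of PSUs. For skewed variables and rare characteristics the intervals may undercover, and the usual corrections, such as that of [11], carry no guarantee.

Guaranteed coverage is available in simpler settings. Romano and Wolf [18] obtained it with first-order optimal length for a bounded i.i.d. sample, through a Berry–Esseen bound. Vlassis and Thomas [23] recently proved that Gaffke's test [7] is valid for independent nonnegative variables when *each* mean satisfies the null hypothesis, and Ming et al. [14] proved that the resulting interval is efficient for i.i.d. data. For the *average* of unequal means, sharp results concern Bernoulli variables [9, 13]. There are also intervals for one-stage SI sampling [20, 25], sequential tests for stratified samples [21], and exponential inequalities for rejective sampling [2]. Exponential inequalities replace the normal quantile 1.96 by 2.72.

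A multistage sample raises two further difficulties. The draws are dependent or have unequal means, and the total of a selected PSU is not observed. Gaffke's test is not valid in this setting. If one PSU out of $N$ carries the whole total, an SI sample of size $n\ge2$ contains it with probability $n/N$, and the p-value is then $1-(1-1/N)^n<n/N$.

In this paper we obtain guaranteed coverage for multistage designs, with essentially the length of the usual interval. The method is a finite-sample version of the solution of Stein's equation for a half-line [22]. We build this solution from integrals of the products $\prod_k\{1+t(x_k-\mu)\}$. Such products appear in [6, 7, 24, 25], and were combined with leave-one-out conditioning in [15]. They are affine in each observation, which is what allows arbitrary further stages. No normal approximation is used to prove coverage.

Section 2 gives the framework. Section 3 treats independent draws with unequal means. In Section 4, a coupling based on the random groups of Rao, Hartley and Cochran [17] reduces without-replacement designs to this case. Section 5 is devoted to SI sampling. The proofs are in Section 6.

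## 2. Framework

The population is partitioned into $N$ PSUs with totals $Y_1,\dots,Y_N$, and we want to estimate $Y=\sum_iY_i$. If PSU $i$ is selected, the further stages of sampling produce an estimator $\hat Y_i$. We make two assumptions.

- **A1:** $\hat Y_i\ge0$ and $E(\hat Y_i)=Y_i$.
- **A2:** The $\hat Y_i$ are independent of each other and of the first stage.

Assumption A2 is the usual invariance and independence condition. We need neither second moments nor variance estimators inside PSUs, so systematic sampling may be used at the further stages. Some restriction such as nonnegativity is unavoidable [1].

The data are weighted estimators $X_1,\dots,X_n$, one for each first-stage draw, whose sum estimates $Y$. For $x\in\mathbb R^n$ we write
$$S=\sum_jx_j,\qquad V^2=\sum_j(x_j-S/n)^2,$$
and $x^-$ for $x$ with one largest coordinate removed. The with-replacement variance estimator is $nV^2/(n-1)$. The normality-based lower bound is therefore $S-u_{1-\alpha}V$ to first order, where $u_{1-\alpha}$ is the standard normal quantile. We write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $\bar\Phi=1-\Phi$.

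## 3. Independent draws with unequal means

### 3.1. The confidence bounds

Let $n\ge2$ and $b>0$. Fix a tuning constant $r\in[0,1)$, and put $\rho=r/b$. Let $T>0$, and let $z\in[0,b]^{n-1}$ satisfy $\sum_kz_k>T$. For $0<c\le\min(b,T)$ and $\Delta\ge0$, put $m=(T-c)/(n-1)$ and
$$\ell(s)=\exp\Big\{\frac{\Delta s^2}{2(1+bs)^2}\Big\}\prod_{k=1}^{n-1}\frac{1+sz_k}{1+sm},$$
$$A(z,c,\Delta)=\int_0^\infty\frac{\ell(s)\,ds}{(1+sc)^2},\qquad B(z,c,\Delta)=\int_{-\rho}^0\frac{\ell(s)\,ds}{(1+sc)^2}+\frac{\ell(-\rho)}{\sum_kz_k-T+c}.$$
The parameter $c$ stands for the unknown mean of one draw, and $\Delta$ for the dispersion of the other means. For $x\in[0,b]^n$, let
$$R(x;T)=\inf_{c,\Delta}\frac{A(x^-,c,\Delta)}{B(x^-,c,\Delta)},\tag{3.1}$$
with $R(x;T)=0$ if $\sum_kx_k^-\le T$. In the simplest case $r=0$, the infimum is reached at $\Delta=0$, and
$$R(x;T)=\inf_c\Big(\sum_kx_k^--T+c\Big)\int_0^\infty\frac{\prod_k(1+sx_k^-)}{(1+sm)^{n-1}(1+sc)^2}\,ds .$$
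The lower and upper bounds are
$$L_\alpha(x)=\sup\Big\{T>0:\ R(x;T)\ge\frac{1-\alpha}\alpha\Big\},\qquad U_\alpha(x)=nb-L_\alpha(b-x),\tag{3.2}$$
with $\sup\emptyset=0$.

When no bound $b$ is known and $n\ge3$, we let $L'_\alpha(x)$ be the bound (3.2) computed from the $n-1$ values $x^-$, with $b=\max_jx_j$. We put $L'_\alpha(0)=0$.

**Theorem 3.1.** *Let $X_1,\dots,X_n$ be independent and nonnegative, with $T=\sum_jE(X_j)<\infty$. Let $\alpha\in(0,1)$ and $r\in[0,1)$.*

*(a) If $X_j\le b$ for all $j$, then $\Pr\{L_\alpha(X)>T\}\le\alpha$ and $\Pr\{U_\alpha(X)<T\}\le\alpha$.*

*(b) Without any further assumption, $\Pr\{L'_\alpha(X)>T\}\le\alpha$.*

### 3.2. Length of the intervals

The next result is deterministic, so it applies under any sampling design. Let $u^*_\alpha>0$ be the solution of $u\Phi(u)/\phi(u)=(1-\alpha)/\alpha$.

**Theorem 3.2.** *Let $\alpha\in(0,1/2)$, and consider a sequence of samples $x\in[0,b]^n$ such that $\eta=b/V\to0$.*

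*(a) If $r=0$, then $(S-L_\alpha)/V\to u_\alpha^*$. Moreover, $S-L_\alpha\le u^*_\alpha V+O(b)$.*

*(b) If $r/\eta\to\infty$ and $r^3/\eta^2\to0$, then $(S-L_\alpha)/V\to u_{1-\alpha}$.*

*The same statements hold for $U_\alpha-S$, and for $S-L'_\alpha$ with $b=\max_jx_j$.*

Since $V^2\le nb^2/4$, the choice $r=n^{-2/5}$ satisfies (b) as soon as $V/(bn^{2/5})\to\infty$. This holds for a bounded variable whose dispersion does not vanish. Table 1 shows that little is lost by taking $r=0$.

*Table 1. Limiting multiplier of the standard error.*

| One-tailed error rate $\alpha$ | 0.05 | 0.025 | 0.005 |
|---|---|---|---|
| Normality-based interval, and Theorem 3.2(b) | 1.64 | 1.96 | 2.58 |
| Theorem 3.2(a) | 1.74 | 2.03 | 2.61 |
| Exponential inequality, $\{2\log(1/\alpha)\}^{1/2}$ | 2.45 | 2.72 | 3.26 |

### 3.3. Strata, ratios and quantiles

Theorem 3.1 holds for any stratification, but $V^2$ then includes the dispersion between strata. This part can be removed. Suppose that the draws belong to $H$ strata, with sizes $n_h\ge2$ and sample means $\bar x_h$. Let $h(j)$ be the stratum of draw $j$, and let
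$$v=\sum_h\frac{n_h}{n_h-1}\sum_{j:\,h(j)=h}(x_j-\bar x_h)^2$$
be the usual stratified variance estimator. Put $\beta=\alpha/n$, and let $\mathcal C$ be the set of $a\in[0,b]^H$ such that $2n_h(\bar x_h-a_h)^2\le b^2\log(2H/\beta)$ for all $h$. Define
$$L^{\rm str}_\alpha=\inf_{a\in\mathcal C}\Big[L_{\alpha-\beta}\{(x_j-a_{h(j)}+b)_j\}+\sum_hn_ha_h-nb\Big],$$
where $L_{\alpha-\beta}$ is computed with the bound $2b$.

**Corollary 3.1.** *Under the conditions of Theorem 3.1(a), $\Pr(L_\alpha^{\rm str}>T)\le\alpha$. If $\alpha<1/2$, if $Hb^2\log n/v\to0$, and if $r$ is as in Theorem 3.2(b) with $\eta=b/\sqrt v$, then $(S-L^{\rm str}_\alpha)/\sqrt v\to u_{1-\alpha}$.*

Parameters defined by an estimating equation are handled by inversion. For a ratio $\theta=\sum_k y_k/\sum_k y'_k$, the variable $y-\theta y'$ has total zero. If its weighted PSU estimators lie in a known interval $[-d,b-d]$, we add $d$ to each of them, and keep the values of $\theta$ for which $nd\in[L_\alpha,U_\alpha]$. This set has coverage at least $1-2\alpha$. Quantiles are treated in the same way through the distribution function.

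## 4. Without-replacement sampling of PSUs

### 4.1. A coupling with independent draws

Let $\psi_1,\dots,\psi_n$ be probability distributions on the PSUs, such that $\psi(i)=\sum_j\psi_j(i)>0$ for all $i$. We call *distinct-draw design* the law of $n$ independent draws $i_j\sim\psi_j$, conditioned on being all different. This class contains the following designs.

- Rejective sampling [8] is obtained when the $\psi_j$ are equal.
- Sampford sampling [19] with inclusion probabilities $\pi_i$ is obtained with $\psi_1(i)\propto\pi_i$, and $\psi_j(i)\propto\pi_i/(1-\pi_i)$ for $j\ge2$.
- The selection of one PSU per stratum corresponds to disjoint supports.
- Ordered pivotal sampling is the same design as Deville's systematic sampling [3]. In the latter, draw $j$ follows a fixed law on the $j$th microstratum, conditioned to differ from draw $j-1$, and only adjacent microstrata share a unit. The normalizing factor of draw $j$ depends on $i_{j-1}$ alone, and may be absorbed into $\psi_{j-1}$.

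If only the unordered sample was recorded, the order is first drawn from its conditional law.

**Algorithm 4.1.** *A coupling between a distinct-draw design and the selection of one PSU per group.*

1. Select $(i_1,\dots,i_n)$, and start each group $G_j$ with the PSU $i_j$.
2. Independently for each PSU $i$ outside the sample, put $i$ in $G_j$ with probability $\psi_j(i)/\psi(i)$.
3. With $W_j=\sum_{i\in G_j}\psi(i)$, take $X_j=W_j\hat Y_{i_j}/\psi(i_j)$.

The sample is not modified. Steps 2 and 3 only define the weights, which should be drawn once and without looking at the data. For rejective sampling, given the sample, the mean of $W_j$ is within $\max_i\psi(i)$ of 1, and its variance is at most $\max_i\psi(i)$. When the sampling rates are small, the weights are thus close to the Hansen–Hurwitz weights $1/\psi(i)$.

For SI sampling there is a simpler choice. Fix positive integers $q_1,\dots,q_n$ with sum $N$, as equal as possible, put the sample in random order, and take
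$$X_j=q_j\hat Y_{i_j}.\tag{4.1}$$
If $n$ divides $N$, these are the Horvitz–Thompson weights, and no randomization is needed. The groups $G_j$, of sizes $q_j$, are then completed at random. They are only used in the proof.

**Proposition 4.1.** *Assume A1 and A2. In both constructions, conditionally on $G_1,\dots,G_n$, the $X_j$ are independent and their means add up to $Y$.*

### 4.2. Coverage under multistage sampling

**Theorem 4.1.** *Assume A1 and A2. Suppose that the PSUs are partitioned into any number of strata, which are sampled independently. Suppose that each stratum uses one of the following designs:*

- *a distinct-draw design, with Algorithm 4.1;*
- *SI sampling, with (4.1);*
- *the Rao–Hartley–Cochran design, with its usual weights;*
- *Poisson sampling, with one variable $X_i=1(i\text{ selected})\hat Y_i/\pi_i$ for each PSU;*
- *sampling with replacement, with the Hansen–Hurwitz weights and independent subsamples.*

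*Let $X$ collect the variables of all strata. Then, for every population and all sampling fractions,*
$$\Pr\{L'_\alpha(X)\le Y\}\ge1-\alpha .$$
*If the $X_j$ have a known upper bound $b$, which may depend on the groups, then*
$$\Pr\{L_\alpha(X)\le Y\le U_\alpha(X)\}\ge1-2\alpha ,$$
*and Corollary 3.1 applies with $T=Y$.*

The intervals have no finite population correction, and none is possible from the $\hat Y_i$ alone. Indeed, suppose that SI sampling is used and that all the $\hat Y_i$ have the same law. The data are then i.i.d., whatever the sampling fraction. A procedure which is valid for all further stages is therefore valid for the mean of an i.i.d. sample, where the normality-based length is optimal to first order [14].

The theorem has some limits. It does not cover ordinary systematic sampling or balanced sampling of PSUs. With two PSUs per stratum the coverage is guaranteed, but the length is governed by $V$ rather than $\sqrt v$. Our results on length are asymptotic, and we report no simulation for moderate samples.

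## 5. Simple random sampling of PSUs

We now consider unstratified SI sampling of $n\ge2$ PSUs out of $N$, with $X_j=(N/n)\hat Y_{i_j}$, so that $S$ is the Horvitz–Thompson estimator. For $T>0$, $\mu=T/n$ and $z\in[0,\infty)^{n-1}$, let
$$A^0(z)=\int_0^{1/\mu}\prod_k\{1+t(z_k-\mu)\}\,dt,\qquad B^0(z)=\int_0^{1/(\max z-\mu)}\prod_k\{1-t(z_k-\mu)\}\,dt,$$
with $B^0(z)=\infty$ if $\max z\le\mu$. Define $L^0_\alpha$ as in (3.2), with $A^0(x^-)/B^0(x^-)$ in place of $R(x;T)$.

For binary $x$ with $k\ge2$ ones, the substitution $w=\mu\{1\pm t(1-\mu)\}$ shows that $B^0/(A^0+B^0)=\Pr\{\mathrm{Bin}(n,\mu)\ge k\}$. In this case $L^0_\alpha/n$ is the Clopper–Pearson bound.

**Theorem 5.1.** *Assume A1 and A2. For all $n$, $N$ and $\alpha\in(0,1)$,*
$$\Pr\{L^0_\alpha(X)>Y\}\le\alpha\,\frac{N+1}{N-n+1}.\tag{5.1}$$
*If $\alpha<1/2$, then $(S-L_\alpha^0)/V\to u_{1-\alpha}$ along any sequence of samples such that $\max_jx_j/V\to0$.*

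The level $\alpha$ is thus guaranteed by computing the bound at level $\alpha(1-f)$, where $f=n/N$. An upper bound is obtained by reflection, as in (3.2).

Under the conditions (H1), (H2) and (H4) of [4], the largest $\hat Y_i$ in the sample is $o_P(\sqrt n)$, and the sample variance of the $\hat Y_i$ stays away from zero in probability. Hence $\max_jX_j/V\to0$ in probability. When $f\to0$, the bound then agrees to first order with the normality-based bound of [4]. Its coverage does not depend on these conditions.

## 6. Proofs of results

### 6.1. A pointwise inequality

Let $I$ be a product of $n$ intervals, and let $(c_1,\dots,c_n)\in I$. For $x\in I$, put $\varepsilon_j=x_j-c_j$. We write $x^{(j)}$ for $x$ with $x_j$ replaced by $c_j$, and $x_{-j}$ for $x$ with $x_j$ removed. A set $F\subset I$ is increasing if $x\in F$, $x'\in I$ and $x'\ge x$ imply $x'\in F$.

**Lemma 6.1.** *Let $F\subset I$ be increasing. Let $A_j:I\to[0,\infty)$ and $B_j:I\to[0,\infty]$ be functions which do not depend on $x_j$. Assume that*

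*(i) $\sum_j\varepsilon_jA_j\ge-1$ on $I$;*

*(ii) $(1-\alpha)B_j\le\alpha A_j$ on $F$, for all $j$;*

*(iii) $\sum_j\varepsilon_jB_j\ge1$ on $F$.*

*Let $g_j=(1-\alpha)B_j$ if $x^{(j)}\in F$, and $g_j=\alpha A_j$ otherwise. Then $g_j$ does not depend on $x_j$, we have $0\le g_j\le\alpha A_j$, and*
$$1_F(x)-\alpha\le\sum_j\varepsilon_jg_j\qquad\text{on }I.\tag{6.1}$$

*Proof.* Since $A_j$ and $B_j$ do not depend on $x_j$, the inequality in (ii) holds at $x$ whenever $x\in F$ or $x^{(j)}\in F$. In particular $g_j\le\alpha A_j$.

Suppose that $x\notin F$. If $x^{(j)}\notin F$, then $g_j=\alpha A_j$. If $x^{(j)}\in F$, then $\varepsilon_j<0$ because $F$ is increasing, and $g_j\le\alpha A_j$. In both cases $\varepsilon_jg_j\ge\alpha\varepsilon_jA_j$, and (i) gives (6.1).

Suppose that $x\in F$. If $x^{(j)}\in F$, then $g_j=(1-\alpha)B_j$. If $x^{(j)}\notin F$, then $\varepsilon_j>0$ and $g_j=\alpha A_j\ge(1-\alpha)B_j$. In both cases $\varepsilon_jg_j\ge(1-\alpha)\varepsilon_jB_j$, and (iii) gives (6.1). ∎

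### 6.2. Proof of Theorem 3.1

**Monotonicity.** The condition $\sum_kz_k>T$ implies $m<b$, so all the factors of $\ell(s)$ are positive for $s\ge-\rho$. Increasing some $z_k$ increases $\ell(s)$ for $s>0$, and decreases it for $s<0$. Hence $A/B$ is a symmetric nondecreasing function of $z$, and $R(x;T)$ is nondecreasing in $x$. Increasing $T$ has the opposite effect on $A/B$ and enlarges the range of $c$. Hence $R(x;T)$ is nonincreasing in $T$.

Now let $c_j=E(X_j)$ and $T=\sum_jc_j$. The case $T=0$ is trivial. Otherwise, $L_\alpha(X)>T$ implies that $X$ belongs to the increasing set
$$F=\{x:\ R(x;T)\ge(1-\alpha)/\alpha\}.$$
We show that $\Pr(X\in F)\le\alpha$.

**The functions $A_j$ and $B_j$.** If $c_j=0$, then $X_j=0$ almost surely. For such $j$, we take $\{0\}$ as the $j$th factor of $I$, and $A_j=B_j=0$. The other factors of $I$ are $[0,b]$. Put
$$P(s)=\prod_k\frac{1+sx_k}{1+sc_k},\qquad P_j(s)=\prod_{k\ne j}\frac{1+sx_k}{1+sc_k},\qquad D_j=\sum_{k\ne j}\varepsilon_k .$$
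For $c_j>0$, define
$$A_j=\int_0^\infty\frac{P_j(s)\,ds}{(1+sc_j)^2},\qquad B_j=\int_{-\rho}^0\frac{P_j(s)\,ds}{(1+sc_j)^2}+\frac{P_j(-\rho)}{D_j},$$
with $B_j=\infty$ if $D_j\le0$. These functions do not depend on $x_j$. Since $P_j(s)$ is bounded on $I\times[0,\infty)$, the function $A_j$ is bounded. We will use the identity
$$P'(s)=\sum_j\varepsilon_j\frac{P_j(s)}{(1+sc_j)^2}.\tag{6.2}$$

**Condition (i).** By (6.2), $\sum_j\varepsilon_jA_j=\lim_{s\to\infty}P(s)-1\ge-1$.

**Condition (ii).** Let $x\in F$ and $c_j>0$. Let $m=(T-c_j)/(n-1)$, which is the average of the $c_k$ for $k\ne j$, and let $\Delta_j=\sum_{k\ne j}(c_k-m)^2$.

The function $t\mapsto-\log(1+st)$ has second derivative $s^2/(1+st)^2$. On $[0,b]$, this is at least $s^2/(1+sb)^2$ if $s>0$, and at most $s^2/(1+sb)^2$ if $-\rho\le s<0$. We expand around $m$ and sum over $k\ne j$. The linear terms cancel, and
$$\sum_{k\ne j}\log\frac{1+sm}{1+sc_k}\ \ge\ \frac{\Delta_js^2}{2(1+sb)^2}\qquad\text{for }s>0,$$
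with the reverse inequality for $-\rho\le s<0$. Also, $D_j=\sum_{k\ne j}x_k-T+c_j$. Therefore
$$A_j\ge A(x_{-j},c_j,\Delta_j),\qquad B_j\le B(x_{-j},c_j,\Delta_j).$$
After sorting, $x_{-j}\ge x^-$ coordinatewise. By monotonicity and (3.1), $A_j/B_j\ge R(x;T)\ge(1-\alpha)/\alpha$.

**Condition (iii).** On $F$ we have $\sum_kx_k^->T$. Hence $D=\sum_k\varepsilon_k$ and all the $D_j=D-\varepsilon_j$ are positive. We have $P_j(-\rho)=\lambda_jP(-\rho)$, where $\lambda_j=(1-\rho c_j)/(1-\rho x_j)$. Since $\varepsilon_j(\lambda_j-1)\ge0$,
$$\frac{\varepsilon_j\lambda_j}{D_j}\ \ge\ \frac{\varepsilon_j}{D_j}=\frac{\varepsilon_j}{D}+\frac{\varepsilon_j^2}{DD_j}\ \ge\ \frac{\varepsilon_j}{D}.$$
Summing over $j$ gives $\sum_j\varepsilon_jP_j(-\rho)/D_j\ge P(-\rho)$. By (6.2), the integrals in the $B_j$ contribute $1-P(-\rho)$ to $\sum_j\varepsilon_jB_j$. This proves (iii).

**Conclusion.** Each $g_j(X)$ is bounded and independent of $X_j-c_j$, which has mean zero. Taking expectations in (6.1) gives $\Pr(X\in F)\le\alpha$. The statement for $U_\alpha$ follows by applying this to $b-X$, which proves (a).

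For (b), let $M=\max_jX_j$, and let $J$ be the first index where it is reached. Conditionally on $(J,M)$, the $X_k$ with $k\ne J$ are independent. The law of $X_k$ is its original law conditioned on $X_k<M$ if $k<J$, and on $X_k\le M$ if $k>J$. These variables lie in $[0,M]$, and such conditioning cannot increase a mean. Their conditional means thus add up to at most $T$. We apply (a) conditionally, with $b=M$. ∎

### 6.3. Proof of Theorem 3.2

Fix $\zeta>0$, and take $T=S-\zeta V$. We show that $R(x;T)$ tends to $\zeta\Phi(\zeta)/\phi(\zeta)$ in case (a), and to $\Phi(\zeta)/\bar\Phi(\zeta)$ in case (b). Both limits are continuous and strictly increasing in $\zeta$, and $R$ is monotone in $T$. The limits of $(S-L_\alpha)/V$ will follow.

**An expansion.** We have $S\ge V^2/b$ and $n\ge V^2/b^2$. Hence, eventually, $b<T<\sum_kx_k^-$, and $0<m<b$ for all $c\in(0,b]$. Put $y_k=x_k^--m$, so that $|y_k|\le b$. Uniformly in $c$,
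$$\sum_ky_k=\zeta V+O(b),\qquad\sum_ky_k^2=V^2+O(b^2).\tag{6.3}$$
With $t=s/(1+sm)$, the product in $\ell(s)$ equals $\prod_k(1+ty_k)$.

Put $u=Vs/(1+sb)$ and $\delta=\Delta/V^2$. When $\eta|u|$ is small, we have $t=(u/V)\{1+O(\eta|u|)\}$ and $ds/(1+sc)^2=\{1+O(\eta|u|)\}\,du/V$. Expanding the logarithm, we get from (6.3)
$$\ell(s)=e^{\zeta u}\,e_\delta(u)\exp[O\{\eta(|u|+|u|^3)\}],\qquad e_\delta(u)=e^{-(1-\delta)u^2/2},\tag{6.4}$$
uniformly in $c$ and $\Delta$. Recall that
$$\int_0^\infty e^{\zeta u-u^2/2}du=\frac{\Phi(\zeta)}{\phi(\zeta)},\qquad\int_0^\infty e^{-\zeta u-u^2/2}du=\frac{\bar\Phi(\zeta)}{\phi(\zeta)}.$$

**Lower bound in case (a).** Here $B=1/\sum_ky_k$. Restricting the integral $A$ to $0\le u\le\eta^{-1/4}$, we obtain
$$R(x;T)\ge\zeta\Phi(\zeta)/\phi(\zeta)-O(\eta),$$
uniformly for $\zeta$ in compact subsets of $(0,\infty)$. Taking $\zeta=u^*_\alpha+C\eta$ with $C$ large gives $S-L_\alpha\le u_\alpha^*V+Cb$.

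**Lower bound in case (b).** The point $s=-\rho$ corresponds to $u=-K$, with $K=r/\{(1-r)\eta\}$. The assumptions give $K\to\infty$ and $\eta K^3\to0$. By (6.4), uniformly in $c$ and $\Delta$,
$$\frac BA\le\{1+o(1)\}\,\frac{\int_0^Ke^{-\zeta u}e_\delta(u)\,du+e^{-\zeta K}e_\delta(K)/\zeta}{\int_0^{2K}e^{\zeta u}e_\delta(u)\,du}.$$
Since $e_\delta$ is monotone on $[0,\infty)$, the denominator is at least $Ke_\delta(K)$. The second term of the numerator therefore contributes $o(1)$.

The ratio $\int_0^Ke^{\zeta u}e_\delta\,du\big/\int_0^Ke^{-\zeta u}e_\delta\,du$ is the mean of $e^{2\zeta u}$ under the density on $[0,K]$ proportional to $e^{-\zeta u}e_\delta(u)$. These densities have a likelihood ratio which is monotone in $u$, so the mean increases with $\delta$. At $\delta=0$, it tends to $\Phi(\zeta)/\bar\Phi(\zeta)$. Hence $\liminf R\ge\Phi(\zeta)/\bar\Phi(\zeta)$.

**Upper bounds.** Take $c=b$ and $\Delta=0$. By (6.3) and (6.4), $VB$ tends to $1/\zeta$ in case (a), and to $\bar\Phi(\zeta)/\phi(\zeta)$ in case (b). Also,
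$$A=\int_0^{1/m}\frac{\prod_k(1+ty_k)}{\{1+t(b-m)\}^2}\,dt\le\int_0^{1/m}\prod_k(1+ty_k)\,dt .$$
The inequality $\log(1+w)\le w-w^2/\{2(1+w_+)\}$, valid for $w>-1$, gives
$$\prod_k(1+ty_k)\le\exp\Big\{t\sum_ky_k-\frac{t^2\sum_ky_k^2}{2(1+tb)}\Big\}.\tag{6.5}$$
For $\eta$ small, the right-hand side is bounded by $C_\zeta e^{-tV}$ for all $t\ge0$. By dominated convergence, $\limsup VA\le\Phi(\zeta)/\phi(\zeta)$. This gives the matching upper bounds on $R$.

Finally, replacing $x$ by $b-x$ leaves $V$ unchanged. Removing the largest value changes $S$ by at most $b$, and $V^2$ by at most $b^2$. The statements for $U_\alpha$ and $L'_\alpha$ follow. ∎

### 6.4. Proof of Corollary 3.1

Let $a_h^*$ be the expectation of the sample mean in stratum $h$. By Hoeffding's inequality [10], $a^*\in\mathcal C$ with probability at least $1-\beta$. The variables $X_j-a^*_{h(j)}+b$ are independent and lie in $[0,2b]$. By Theorem 3.1(a), the bracket evaluated at $a^*$ exceeds $T$ with probability at most $\alpha-\beta$. This proves the first claim.

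Uniformly in $a\in\mathcal C$, the quantity $V^2$ computed from the shifted sample equals $v+O(Hb^2\log n)$. Theorem 3.2(b), applied along any sequence $a\in\mathcal C$, shows that the bracket equals $S-\{u_{1-\alpha}+o(1)\}\sqrt v$. ∎

### 6.5. Proofs of Proposition 4.1 and Theorem 4.1

In Algorithm 4.1, consider a partition $(G_1,\dots,G_n)$ and PSUs $i_j\in G_j$. Their joint probability is proportional to
$$\prod_j\Big\{\psi_j(i_j)\prod_{i\in G_j\setminus\{i_j\}}\frac{\psi_j(i)}{\psi(i)}\Big\}=\Big\{\prod_j\prod_{i\in G_j}\frac{\psi_j(i)}{\psi(i)}\Big\}\prod_j\psi(i_j).$$
The first factor on the right depends on the partition only. Given the partition, the $i_j$ are therefore independent, and $\Pr(i_j=i)=\psi(i)/W_j$ for $i\in G_j$.

For SI sampling, all the configurations with $|G_j|=q_j$ and $i_j\in G_j$ are equally likely. Given the partition, the $i_j$ are independent and uniform in their groups.

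In both cases, A1 and A2 imply that the $X_j$ are conditionally independent, with means $\sum_{i\in G_j}Y_i$. This proves Proposition 4.1.

The Rao–Hartley–Cochran design has the same property by construction. Under Poisson sampling and sampling with replacement, the variables are independent, and their means add up to the stratum total. Theorem 4.1 follows by applying Theorem 3.1 and Corollary 3.1 conditionally on the groups of all strata. ∎

### 6.6. Proof of Theorem 5.1

We may assume that $Y>0$. The function $A^0$ is nondecreasing in $z$ and nonincreasing in $\mu$, and the opposite holds for $B^0$. Take $\mu=Y/n$. Then $L^0_\alpha(X)>Y$ implies that $X$ belongs to the increasing set
$$F=\{x:\ \alpha A^0(x^-)\ge(1-\alpha)B^0(x^-)\}.$$
We apply Lemma 6.1 on $I=[0,\infty)^n$, with $c_j=\mu$, $A_j=A^0(x_{-j})$ and $B_j=B^0(x_{-j})$.

Condition (i) holds because $\sum_j\varepsilon_jA_j=\prod_j(x_j/\mu)-1$. Condition (ii) holds because $x_{-j}\ge x^-$ after sorting.

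For (iii), let $x\in F$, and let $J$ be an index where $\varepsilon_J$ is largest. Then $\varepsilon_J>0$. For $j\ne J$, the integral $B_j$ runs over $[0,1/\varepsilon_J]$. For $j=J$, it runs over an interval at least as long, with a nonnegative integrand. Hence
$$\sum_j\varepsilon_jB_j\ge\int_0^{1/\varepsilon_J}\sum_j\varepsilon_j\prod_{k\ne j}(1-t\varepsilon_k)\,dt=1-\prod_k(1-\varepsilon_k/\varepsilon_J)=1.$$

Put the sample in random order. By (6.1) and exchangeability,
$$\Pr(X\in F)\le\alpha+nE\{(X_n-\mu)g_n\}.$$
Let $d_i=(N/n)Y_i-\mu$. These numbers are at least $-\mu$, and they add up to zero over the population. Let $Z=\sum_{j<n}d_{i_j}$ and $Z_-=\max(-Z,0)$.

Given the first $n-1$ PSUs and their estimators, $i_n$ is uniform among the other $N-n+1$ PSUs. The conditional mean of $X_n-\mu$ is therefore $-Z/(N-n+1)$. Since $0\le g_n\le\alpha A^0(X_{-n})$,
$$E\{(X_n-\mu)g_n\}\le\frac{\alpha}{N-n+1}\,E\{Z_-\,A^0(X_{-n})\}.$$

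The function $A^0$ is affine in each coordinate, and the $X_j$ are independent given the selected PSUs. The further stages can thus be integrated out exactly. On the event $Z<0$,
$$E\{A^0(X_{-n})\mid i_1,\dots,i_{n-1}\}=\int_0^{1/\mu}\prod_{j<n}(1+td_{i_j})\,dt\le\int_0^\infty e^{tZ}dt=\frac1{Z_-}.$$
Hence $E\{Z_-A^0(X_{-n})\}\le1$, and
$$\Pr(X\in F)\le\alpha+\frac{n\alpha}{N-n+1},$$
which is (5.1).

For the last claim, take $b=\max_jx_j$, $T=S-\zeta V$ and $y_k=x_k^--T/n$. Then (6.3) holds, and the upper limits of both integrals are at least $1/b$. We substitute $t=u/V$, and apply (6.5) to $y$ and to $-y$. By dominated convergence,
$$VA^0\to\frac{\Phi(\zeta)}{\phi(\zeta)},\qquad VB^0\to\frac{\bar\Phi(\zeta)}{\phi(\zeta)}.$$
Monotonicity in $T$ completes the proof. ∎
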